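\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Ent}{Ent}

\title{Rates of equidistribution for typical points of self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $b\geq 2$ be an integer and let $\mu$ be a non-atomic self-similar measure on $\R$ with a contraction ratio that is multiplicatively independent of $b$. It is known that $\mu$ almost every $x$ is normal in base $b$. We prove that there exists $c>0$ such that, for $\mu$ almost every $x$, the discrepancy of $(b^nx \bmod 1)_{n=1}^N$ satisfies
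$$D_N(x)\ll \exp\big(-c\sqrt{\log N}\big).$$
We assume no separation condition, no homogeneity and no Diophantine condition. This answers a question of Algom, which Chow and Yu recently settled for missing digit measures in a prime base. We obtain a power saving unless every contraction ratio is extremely well approximated by rational powers of $b$.
\end{abstract}

\section{Introduction}
A real number $x$ is normal in an integer base $b\geq 2$ if the sequence $(b^nx)_{n=1}^\infty$ is uniformly distributed modulo one. Equivalently, the discrepancy
$$D_N(x):=\sup_{0\leq u<v\leq 1}\left|\frac{\#\{1\leq n\leq N: b^nx \bmod 1\in[u,v)\}}{N}-(v-u)\right|$$
tends to zero. Lebesgue almost every $x$ is normal, and indeed satisfies $D_N(x)\ll (\log\log N/N)^{1/2}$ (see \cite{Phi}). When Lebesgue measure is replaced by a fractal measure $\mu$, there are two things to decide:
\begin{enumerate}
\item Is $\mu$ almost every $x$ normal in base $b$?
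\item If so, how quickly does $D_N(x)$ tend to zero?
\end{enumerate}
We are concerned with self-similar measures. Given maps $\varphi_i(x)=r_ix+a_i$ with $0<|r_i|<1$ for $1\leq i\leq m$, and a probability vector $(p_i)_{i=1}^m$ with positive entries, the associated self-similar measure is the unique Borel probability measure satisfying $\mu=\sum_{i}p_i\,\varphi_i\mu$. It is non-atomic precisely when the maps have no common fixed point.

For these measures the first question is well understood. Cassels \cite{Cas} and Schmidt \cite{Sch} showed that typical points of the middle third Cantor set are normal in every base that is not a power of three. Host \cite{Host} proved a counterpart for ergodic measures of positive entropy. Hochman and Shmerkin \cite{HS} proved the theorem below for orientation preserving maps satisfying a separation condition. These restrictions were removed by Algom, Baker and Shmerkin \cite{ABS}, and another proof was given by B\'ar\'any, K\"aenm\"aki, Py\"or\"al\"a and Wu \cite{BKPW}.

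\begin{thm}[\cite{HS,ABS,BKPW}]\label{qualitative}
Let $\mu$ be a non-atomic self-similar measure such that $\log|r_i|/\log b\notin\mathbb{Q}$ for some $i$. Then $\mu$ almost every $x$ is normal in base $b$.
\end{thm}

The proofs of Theorem \ref{qualitative} are ergodic theoretic and give no rate. Algom posed the second question in the following form.

\begin{problem}[\cite{Alg}, Problem 4.1]\label{problem}
Under the hypotheses of Theorem \ref{qualitative}, specify a rate for the convergence $\frac1N\sum_{n=1}^Nf(b^nx)\to\int_0^1f$, where $x$ is $\mu$ typical and $f$ is a continuous function on $\R/\Z$.
\end{problem}

Rates are known in two situations. The first is when the Fourier transform $\widehat\mu$ decays at least like a power of the logarithm, since the second moment method of Davenport, Erd\H{o}s and LeVeque \cite{DEL} then applies. Such decay holds for almost all contraction ratios \cite{Sol}, when the logarithms of the ratios satisfy a Diophantine condition \cite{ARW,LS}, and for certain algebraic ratios \cite{VY}. However, the hypotheses of Theorem \ref{qualitative} do not even force $\widehat\mu$ to tend to zero.

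The second situation is that of missing digit measures, where the maps have the form $(x+j)/q$ for an integer base $q$ and digits $j$. Here the arguments of Cassels and Schmidt give decay on average. For example, for the natural measure on the middle third Cantor set, Baker \cite[Lemma 2.2]{Bak} gave a version of Cassels' estimate showing that $|\widehat\mu(l2^n)|\ll N^{-0.078}$ for all but $O(N^{0.922})$ values of $n<N$, uniformly in the non-zero integer $l$. Chow and Yu have recently obtained the expected exponent in Problem \ref{problem} for a class of these measures.

\begin{thm}[\cite{CY}]\label{ChowYu}
Let $\mu$ be a missing digit measure in a prime base $q$ that does not divide $b$. Let $f\in C^2(\R/\Z)$ and $\delta>0$. Then $\frac1N\sum_{n=1}^Nf(b^nx)=\int_0^1f+O(N^{\delta-1/2})$ for $\mu$ almost every $x$.
\end{thm}

These arguments use the orbit of $b$ modulo powers of $q$, which has no analogue for a general contraction ratio. It is also not obvious that any one rate should hold throughout Theorem \ref{qualitative}. The numbers $\log|r_i|/\log b$ may be approximated by rationals arbitrarily quickly, and behaviour of this kind often destroys all rates. Baker and Banaji \cite{BB} used Liouville translations to construct self-similar measures whose Fourier transforms decay arbitrarily slowly. They also gave an example with all ratios equal to $1/10$ whose typical points are normal in base $10$ but equidistribute extremely slowly.

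We show that there is nevertheless a universal rate. Call a ratio $r$ \emph{$b$-resonant} if $1/|r|$ is an integer and $\log|r|/\log b\in\mathbb{Q}$. Call a real function $g$ \emph{admissible} if it is defined on a compact interval containing the support of $\mu$, and has there a H\"older continuous derivative that does not vanish. The reader may wish to take $g(x)=x$ throughout. Our main theorem is as follows.

\begin{thm}\label{Main}
Let $b\geq2$ be an integer and let $\mu$ be a non-atomic self-similar measure with at least one ratio that is not $b$-resonant. Then there exists $c>0$ such that for every admissible $g$ and $\mu$ almost every $x$ we have
$$D_N(g(x))\ll\exp\big(-c\sqrt{\log N}\big).$$
The implied constant may depend upon $g$ and $x$.
\end{thm}

The error in integrating a continuous function $f$ using $N$ points is at most $\omega_f(D_N)$, where $\omega_f$ is the modulus of continuity (see \cite[Chapter 2, Section 5]{KN}). Theorem \ref{Main} therefore answers Problem \ref{problem} for every measure to which it refers.

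\begin{cor}
Under the hypotheses of Theorem \ref{qualitative} there exists $c>0$ with the following property. For $\mu$ almost every $x$ there exists $C_x>0$ such that, for all $N$ and all continuous $f:\R/\Z\to\R$,
$$\left|\frac1N\sum_{n=1}^Nf(b^nx)-\int_0^1f\right|\leq\omega_f\Big(C_x\exp\big(-c\sqrt{\log N}\big)\Big).$$
\end{cor}

Under a very weak additional assumption we obtain a power saving.

\begin{thm}\label{Power}
Let $b$ and $\mu$ be as in Theorem \ref{Main}. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] There exist $i$ and $A>0$ such that $\|q\log|r_i|/\log b\|\geq\exp(-q^A)$ for all sufficiently large $q\in\N$, where $\|\cdot\|$ is the distance to the nearest integer.
\item[(b)] Every $r_i$ is algebraic.
\end{enumerate}
Then there exists $c>0$ such that for every admissible $g$ and $\mu$ almost every $x$ we have $D_N(g(x))\ll N^{-c}$.
\end{thm}

If some $1/|r_i|$ is not an integer then Theorem \ref{Main} applies in every base. This includes all Bernoulli convolutions with parameter in $(1/2,1)$. For reciprocals of Pisot and Salem numbers, Theorem \ref{Power} gives a power saving in every base. The ratios that fail the inequality in (a) for every $A$ form a set of Hausdorff dimension zero. This set is residual, so Theorem \ref{Main} is needed for a topologically generic choice of ratios.

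The hypothesis of Theorem \ref{Main} cannot be replaced by a weaker condition on the ratios. If every $r_i$ is $b$-resonant, then $b$ and the numbers $1/|r_i|$ are powers of one integer $b_0$. Take $a_1=0$, $a_i=1$ for $i\geq2$, and $p_1$ close to $1$. A typical point is then a signed sum of powers of $b_0$ whose exponents have small density, and so it is not normal in base $b_0$ or in base $b$. On the other hand, we do not claim that our rates are optimal. Our exponent is much smaller than that of Theorem \ref{ChowYu} when both results apply, and we have not been able to decide whether a power saving holds in the full generality of Theorem \ref{Main}.

Let us describe the proof. For a probability measure $\nu$ on $\R$ put
$$\M_\nu(N):=\sup_{\lambda\geq1}\frac1N\sum_{n=1}^N|\widehat\nu(\lambda b^n)|.$$
As in \cite{Bak,Cas,Sch}, a bound that is uniform in the multiplier $\lambda$ controls the second moments of Weyl sums. To bound $\M_\mu(N)$ we approximate the numbers $\log|r_i|/\log b$ by rationals with denominator at most $Q$. If one of the errors is not exponentially small, then averaging over the length of a short geometric progression saves a power of $Q$. This is related to the averaging over scales in Hochman's proof of Host's theorem \cite{Hoc}. Otherwise $\mu$ is, at the relevant frequencies, indistinguishable from a measure whose ratios are rational powers of $b$. Any one such measure has logarithmic Fourier decay by the methods of Varj\'u and Yu \cite{VY}, but we need an exponent that deteriorates very slowly with the denominators. We use an entropy argument to obtain an exponent of order $1/\log Q$. The two savings balance when $\log Q=\sqrt{\log N}$.\\

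\noindent\textbf{Notation.} The expressions $X\ll Y$, $Y\gg X$ and $X=O(Y)$ all mean that $|X|\leq CY$ for a constant $C$. Unless we say otherwise, constants may depend upon $b$, the maps $\varphi_i$ and the weights $p_i$. We put $e(x)=e^{2\pi ix}$ and $\widehat\nu(\xi)=\int e(\xi x)\,d\nu(x)$, and $g\nu$ denotes the pushforward of $\nu$ by $g$. The Shannon entropy of a discrete random variable $Z$, taken with natural logarithms, is $\Ent(Z)$.

\section{Proofs of Theorems \ref{Main} and \ref{Power}}
This section has four parts. The first contains some consequences of self-similarity and a renewal estimate. The second and third treat the two cases described above. In the fourth we combine them and pass to the discrepancy.

\subsection{Preliminary lemmas}
Since $\mu$ is non-atomic, two of the maps, say $\varphi_i$ and $\varphi_j$, have different fixed points. Then $\varphi_i\circ\varphi_j$ and $\varphi_j\circ\varphi_i$ have the same ratio and different translations. We also have
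$$\mu=\tfrac12\sum_ip_i\,\varphi_i\mu+\tfrac12\sum_{i,j}p_ip_j\,(\varphi_i\circ\varphi_j)\mu.$$
Passing to this larger system preserves the hypotheses of both theorems. So after relabelling we may assume that
\begin{equation}\label{normalisation}
r_1=r_2\qquad\text{and}\qquad a_1\neq a_2.
\end{equation}
Put $\theta_i=1/|r_i|$, $\alpha_i=\log\theta_i/\log b$ and $\Theta=\max_i\theta_i$. The function $|\widehat\mu|$ is even, and
\begin{equation}\label{selfsim}
\widehat\mu(\xi)=\sum_{i=1}^mp_i\,e(\xi a_i)\,\widehat\mu(r_i\xi).
\end{equation}
For a word $w=w_1\ldots w_t$ let $\varphi_w=\varphi_{w_1}\circ\cdots\circ\varphi_{w_t}$, and let $p_w$, $r_w$ and $\theta_w$ be the corresponding products. For $X\geq1$, let $\W(X)$ be the set of words $w$ such that $\theta_w>X/\Theta$ and no proper prefix of $w$ has this property. We allow the empty word. Then $X/\Theta<\theta_w\leq X$ for $w\in\W(X)$, and $\mu=\sum_{w\in\W(X)}p_w\,\varphi_w\mu$. Hence
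\begin{equation}\label{cut}
|\widehat\mu(\xi)|\leq\sum_{w\in\W(X)}p_w\,|\widehat\mu(\xi/\theta_w)|.
\end{equation}
Taking $X=\xi/Y$ gives
\begin{equation}\label{window}
\sup_{\xi\geq Y}|\widehat\mu(\xi)|=\sup_{Y\leq\xi\leq\Theta Y}|\widehat\mu(\xi)|\qquad\text{for all }Y>0.
\end{equation}

We use the following standard property of non-atomic self-similar measures. It requires no separation.

\begin{lemma}[\cite{FL}, Proposition 2.2]\label{Frostman}
There exists $s\in(0,1)$ such that $\mu([x-\rho,x+\rho])\ll\rho^s$ for all $x\in\R$ and $\rho>0$.
\end{lemma}

We fix such an $s$. The next lemma is a discrete relative of \cite[Lemma 3.2]{Hoc}. What matters for us is that $\eta$ can be far smaller than $1/Q$.

\begin{lemma}\label{progression}
Let $Q\in\N$, $0<\eta\leq1/Q$ and $\xi\geq2/\eta$. Then
$$\frac1Q\sum_{h=0}^{Q-1}|\widehat\mu(\xi b^{h\eta})|\ll Q^{-s/2}.$$
\end{lemma}

\begin{proof}
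Applying \eqref{cut} with $X=\xi\eta/2$ to every term, we reduce to the case where $2\leq\xi\eta\leq2\Theta$. Put $\xi_h=\xi b^{h\eta}$ and $T=2\Theta bQ$. For $0\leq h<Q$ we have $\xi_{h+1}-\xi_h\geq\xi\eta\log b>1$ and $\xi_h-\xi\leq(b-1)\xi h\eta$. So the unit intervals centred at these points are disjoint and lie in $[\xi-T,\xi+T]$. Any $C^1$ function $G$ on a unit interval $I$ satisfies $\max_I|G|\leq\int_I(|G|+|G'|)$. With $G=|\widehat\mu|^2$ this gives
$$\sum_{h=0}^{Q-1}|\widehat\mu(\xi_h)|^2\leq\int_{\xi-T}^{\xi+T}\big(2|\widehat\mu(y)|^2+|\widehat\mu'(y)|^2\big)\,dy.$$
Both $\widehat\mu$ and $\widehat\mu'$ have the form $\Psi(y)=\int f(x)e(yx)\,d\mu(x)$, with $f$ bounded on the support of $\mu$. For such a function, Lemma \ref{Frostman} gives
$$\int_{\xi-T}^{\xi+T}|\Psi|^2\ll\int_\R e^{-\pi(y-\xi)^2/T^2}|\Psi(y)|^2\,dy\ll T\iint e^{-\pi T^2(x-x')^2}\,d\mu(x)\,d\mu(x')\ll T^{1-s}.$$
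Thus $\sum_h|\widehat\mu(\xi_h)|^2\ll Q^{1-s}$, and the lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

We also need a form of the renewal theorem of Erd\H{o}s, Feller and Pollard \cite{EFP} in which the dependence on the step sizes is polynomial.

\begin{lemma}\label{renewal}
Let $K\geq2$ and suppose that $p_i\geq1/K$ for all $i$. Let $l_1,\ldots,l_m$ be positive integers with greatest common divisor $1$ and maximum $\ell$. Let $S_t$ be a sum of $t$ independent steps, each obtained by choosing $l_i$ with probability $p_i$. There exists $C$, depending only upon $K$, such that for all integers $j\geq C\ell^{17}$ we have
$$U(j):=\sum_{t=0}^\infty\P(S_t=j)\geq\frac1{2\ell}.$$
\end{lemma}

\begin{proof}
Constants in this proof depend only upon $K$. Note that $m\leq K$. Write
$$1-\sum_ip_iz^{l_i}=(1-z)\psi(z),\qquad\psi(z)=\sum_ip_i(1+z+\cdots+z^{l_i-1}).$$
The polynomial $\psi$ has no zeros in $|z|<1$, and there $\sum_jU(j)z^j=1/((1-z)\psi(z))$. We have $1\leq\psi(1)\leq\ell$. On the closed unit disc we have $|\psi'|\leq\ell^2$ and $|\psi''|\leq\ell^3$.

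We claim that $|\psi(z)|\gg\ell^{-4}$ when $|z|=1$. If $|1-z|\leq1/(2\ell^2)$ then $|\psi(z)|\geq1/2$. For the remaining $z$, choose integers $u_i$ with $\sum_iu_il_i=1$. We can arrange that $0\leq u_i<l_1$ for $i\geq2$, and then $\sum_i|u_i|\ll\ell$. Therefore $|1-z|\ll\ell\max_i|1-z^{l_i}|$, and
$$|1-z|\,|\psi(z)|\geq\operatorname{Re}\Big(1-\sum_ip_iz^{l_i}\Big)=\frac12\sum_ip_i|1-z^{l_i}|^2\gg\ell^{-2}|1-z|^2.$$
This proves the claim.

It follows that $1/\psi(z)=\sum_kc_kz^k$ is holomorphic near the closed unit disc, and that $|(1/\psi)''|\ll\ell^{16}$ on the unit circle. Cauchy's estimate gives $k(k-1)|c_k|\ll\ell^{16}$. Hence
$$U(j)=\sum_{k=0}^jc_k=\frac1{\psi(1)}+O\left(\frac{\ell^{16}}j\right),$$
which implies the lemma.
\end{proof}

\subsection{Fourier estimates away from rational powers of $b$}

\begin{prop}\label{far}
Let $N,Q\in\N$ satisfy $Q\leq N^{1/16}$. Suppose that there exists $i$ such that $\|q\alpha_i\|\geq b^{-\sqrt N}$ for all $1\leq q\leq Q$. Then $\M_\mu(N)\ll Q^{-s/2}$.
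\end{prop}

\begin{proof}
We may assume that $N$ is large. By Dirichlet's theorem there exists $1\leq q\leq Q$ such that $\eta:=\|q\alpha_i\|\leq1/Q$. By hypothesis $\eta\geq b^{-\sqrt N}$. Write $\eta=\pm(q\alpha_i-k)$ with $k\in\Z$, so that $|k|\ll Q$.

Fix $\lambda\geq1$. Let $n,P_1,\ldots,P_m$ be independent, where $n$ is uniform on $\{1,\ldots,N\}$ and $P_j$ is Poisson with mean $p_j\sqrt N$. Consider the random frequency
$$\xi=\lambda\, b^{\,n-\sum_j\alpha_jP_j}.$$
The $P_j$ are distributed as the letter counts of a random word whose length is Poisson with mean $\sqrt N$ and whose letters are independent with law $(p_j)$. So iterating \eqref{selfsim} gives
\begin{equation}\label{poissonised}
\frac1N\sum_{n=1}^N|\widehat\mu(\lambda b^n)|\leq\E|\widehat\mu(\xi)|.
\end{equation}

Multiplying $\xi$ by $b^{h\eta}$ has the same effect as replacing $(n,P_i)$ by $(n\mp hk,P_i\mp hq)$. If $P$ is Poisson with mean $M$ then, by unimodality, the total variation distance between $P$ and $P+1$ equals $\max_j\P(P=j)\ll M^{-1/2}$. Consequently, for $0\leq h<Q$,
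$$\E|\widehat\mu(\xi)|-\E|\widehat\mu(\xi b^{h\eta})|\ll\frac{h|k|}N+\frac{hq}{N^{1/4}}\ll N^{-1/8}.$$
Averaging over $h$, we obtain
\begin{equation}\label{shifted}
\E|\widehat\mu(\xi)|=\E\Big[\frac1Q\sum_{h=0}^{Q-1}|\widehat\mu(\xi b^{h\eta})|\Big]+O(N^{-1/8}).
\end{equation}
By Markov's inequality, outside of an event of probability $O(N^{-1/4})$ we have $\sum_j\alpha_jP_j\leq N^{3/4}$ and $n\geq2N^{3/4}$. In that case $\xi\geq b^{N^{3/4}}\geq2/\eta$, so Lemma \ref{progression} applies. The right hand side of \eqref{shifted} is therefore $O(Q^{-s/2}+N^{-1/8})=O(Q^{-s/2})$. Together with \eqref{poissonised} this proves the proposition.
\end{proof}

\subsection{Fourier estimates for rational powers of $b$}
The purpose of this part is to prove the following proposition. We will apply it to perturbations of our measure, so uniformity is essential. \emph{All constants in this part depend only upon the parameter $K$.}

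\begin{prop}\label{exact}
For every $K\geq2$ there exist $c,C>0$ such that the following holds. Let $\mu$ be a self-similar measure satisfying $r_1=r_2$, $|a_1-a_2|\geq1/K$, and
$$p_i\geq1/K,\qquad1+1/K\leq\theta_i\leq K\qquad\text{for all }i.$$
Let $L\geq2$ be an integer such that $L\alpha_i\in\Z$ for all $i$, and suppose that some $\theta_i$ is not an integer. Then for all $\xi\geq3$ we have
$$|\widehat\mu(\xi)|\leq C\exp\left(-c\,\frac{\log\log\xi}{\log L}\right).$$
\end{prop}

The main step is Lemma \ref{entropy} below. It combines three classical devices: the use of integer combinations from the pigeonhole method of Thue and Pisot (see \cite[Chapter I]{Sal}), the prediction of one nearest integer from the previous one as in the Erd\H{o}s--Kahane argument \cite{Erd,Kah}, and a separation bound of Garsia's type \cite{Gar}. Counting with entropy gives a lower bound that is independent of $L$. It also allows the sequence $(Y_t)$ to be arbitrary, which is what we need for inhomogeneous measures.

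\begin{lemma}\label{entropy}
For every $K\geq2$ there exist $c_0,C_0>0$ such that the following holds. Let $\theta\in[1+1/K,K]$ and $L\in\N$ satisfy $\theta\notin\Z$ and $\theta^L\in\Z$. Let $n\geq C_0$ be an integer and let $x\in[1,\theta]$. Let $Y_0,\ldots,Y_T$ be real numbers with
$$Y_0=1,\qquad1\leq Y_{t+1}/Y_t\leq K,\qquad Y_T\geq e^{C_0Ln}.$$
Then there are at least $n$ integers $k\in[n,5n)$ such that
\begin{equation}\label{costly}
\sum_{t=0}^T\|x\theta^kY_t\|^2\geq c_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $I$ be the set of integers $k\in[n,5n)$ for which \eqref{costly} fails, and suppose for a contradiction that $\#I>3n$. Write
$$x\theta^kY_t=u_{k,t}+\epsilon_{k,t},\qquad u_{k,t}\in\Z,\quad|\epsilon_{k,t}|\leq1/2.$$
Put $B=\lceil\theta^2\rceil$. Let $\zeta=(\zeta_k)_{k\in I}$ have independent coordinates, each uniform on $\{0,\ldots,B-1\}$, and define the random integers
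$$Z_t=\sum_{k\in I}\zeta_ku_{k,t}\qquad(0\leq t\leq T).$$
We will bound $\Ent(Z_T)$ from below and from above.

\medskip\noindent\emph{The lower bound.} We claim that $Z_T$ determines $\zeta$. The number $\theta$ is an algebraic integer of some degree $d$ with $2\leq d\leq L$, and all of its conjugates have modulus $\theta$. So the constant term of its minimal polynomial has modulus $\theta^d\geq\theta^2>B-1$. This constant term divides the lowest non-zero coefficient of any non-zero integer polynomial vanishing at $\theta$. Hence, for distinct $\zeta,\zeta'\in\{0,\ldots,B-1\}^I$, the algebraic integer
$$\Xi=\sum_{k\in I}(\zeta_k-\zeta_k')\theta^k$$
is non-zero. Its conjugates have modulus at most $4Bn\theta^{5n}\leq e^{C_1n}$, for some $C_1$ depending only upon $K$. Its norm is a non-zero integer, so $|\Xi|\geq e^{-C_1Ln}$. The values of $Z_T$ at $\zeta$ and $\zeta'$ differ by at least $xY_T|\Xi|-2Bn$, which is positive if $C_0$ is large enough. This proves the claim, and so
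\begin{equation}\label{lower}
\Ent(Z_T)=\#I\cdot\log B\geq6n\log\theta.
\end{equation}

\medskip\noindent\emph{The upper bound.} We first note that any integer valued random variable $\Delta$ satisfies
\begin{equation}\label{fourth}
\Ent(\Delta)\leq3\,(\E\Delta^4)^{1/2}.
\end{equation}
To see this, put $\pi_j=\P(\Delta=j)$. The term $j=0$ contributes $\pi_0\log(1/\pi_0)\leq1-\pi_0\leq(1-\pi_0)^{1/2}\leq(\E\Delta^4)^{1/2}$. Since $y\log(1/y)\leq\sqrt y$ on $[0,1]$, the other terms contribute at most
$$\sum_{j\neq0}\sqrt{\pi_j}\leq\Big(\sum_{j\neq0}j^{-4}\Big)^{1/2}(\E\Delta^4)^{1/2}\leq2(\E\Delta^4)^{1/2}.$$

Now fix $0\leq t<T$ and put $\rho=Y_{t+1}/Y_t$. Then $u_{k,t+1}-\rho u_{k,t}=\rho\epsilon_{k,t}-\epsilon_{k,t+1}$. If $v$ is the expectation of $Z_{t+1}-\rho Z_t$, it follows that
$$V:=Z_{t+1}-\rho Z_t-v=\sum_{k\in I}(\zeta_k-\E\zeta_k)(\rho\epsilon_{k,t}-\epsilon_{k,t+1}).$$
The summands are independent and centred, so
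$$(\E V^4)^{1/2}\ll\sum_{k\in I}(\epsilon_{k,t}^2+\epsilon_{k,t+1}^2).$$
Let $\Delta=Z_{t+1}-\lfloor\rho Z_t+v+1/2\rfloor$. This is an integer within $1/2$ of $V$. It vanishes when $|V|<1/2$, and therefore $|\Delta|\leq2|V|$ always. Since $Z_t$ and $\Delta$ determine $Z_{t+1}$, inequality \eqref{fourth} gives
$$\Ent(Z_{t+1})-\Ent(Z_t)\leq\Ent(\Delta)\ll\sum_{k\in I}(\epsilon_{k,t}^2+\epsilon_{k,t+1}^2).$$
We sum this over $t$ and use the definition of $I$. As $0\leq Z_0\leq8Bn\theta^{5n}$, we obtain
\begin{equation}\label{upper}
\Ent(Z_T)\leq\Ent(Z_0)+O(c_0n)\leq5n\log\theta+O(\log n)+O(c_0n).
\end{equation}
Because $\log\theta\geq\log(1+1/K)$, the bounds \eqref{lower} and \eqref{upper} are incompatible when $c_0$ is sufficiently small and $C_0$ is sufficiently large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exact}]
We begin by bounding $\widehat\mu$ in terms of a random walk, in the spirit of \cite{VY}. Put $\tau=|a_1-a_2|$ and $\kappa=K^{-2}$. Grouping the first two terms in \eqref{selfsim} gives
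$$|\widehat\mu(\xi)|\leq|p_1+p_2e(\tau\xi)|\,|\widehat\mu(\xi/\theta_1)|+\sum_{i\geq3}p_i|\widehat\mu(\xi/\theta_i)|.$$
Since $|p_1+p_2e(y)|^2=(p_1+p_2)^2-4p_1p_2\sin^2(\pi y)$, the coefficients on the right sum to at most $1-\kappa\|\tau\xi\|^2$. By the Cauchy--Schwarz inequality, the function $F(y):=|\widehat\mu(y/\tau)|^2$ satisfies
\begin{equation}\label{sub}
F(y)\leq e^{-\kappa\|y\|^2}\sum_{i=1}^mp_iF(y/\theta_i).
\end{equation}

Every $L\alpha_i$ is a positive integer. Dividing these integers by their greatest common divisor, we can write $\theta_i=\beta^{l_i}$, where $1<\beta\leq K$ and the $l_i$ are positive integers with greatest common divisor $1$. Their maximum $\ell$ satisfies $\ell\ll L$, and $l_i\gg\ell$ for every $i$. Let $\theta=\beta^l$ be one of the $\theta_i$ that is not an integer. Note that $\theta^L\in\Z$. For $n\in\N$ define
$$F^*(n)=\sup\{F(y):y\geq\theta^n/K\}.$$
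We will show that there exist $c_1\in(0,1)$ and $C_2\in\N$ such that, with $R=C_2L^{17}$,
\begin{equation}\label{contraction}
F^*(Rn)\leq(1-c_1)F^*(n)\qquad\text{for all integers }n\geq C_0.
\end{equation}
This is enough. Indeed, it gives $F^*(R^j\lceil C_0\rceil)\leq(1-c_1)^j$ for all $j\geq0$. Since $\tau\geq1/K$, we then have $|\widehat\mu(\xi)|^2\leq(1-c_1)^j$ whenever $\log\xi\geq R^j\lceil C_0\rceil\log K$. The proposition follows because $\log R\ll\log L$.

To prove \eqref{contraction}, fix $n\geq C_0$ and $y\geq\theta^{Rn}/K$. Let $\omega_1,\omega_2,\ldots$ be independent letters with law $(p_i)$, and put
$$y_t=y/(\theta_{\omega_1}\cdots\theta_{\omega_t}).$$
Let $\sigma$ be the first time at which $y_t<\theta^n$. This is a bounded stopping time, and $y_\sigma\geq\theta^n/K$. By \eqref{sub} the sequence $F(y_t)\exp(-\kappa\sum_{u<t}\|y_u\|^2)$ is a submartingale. Therefore
$$F(y)\leq F^*(n)\cdot\E\exp\Big(-\kappa\sum_{t<\sigma}\|y_t\|^2\Big).$$
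So \eqref{contraction} will follow once we show that
\begin{equation}\label{goal}
\P\Big(\sum_{t<\sigma}\|y_t\|^2\geq c_0\Big)\gg1.
\end{equation}

Let $T$ be the least integer with $(1+1/K)^T\geq e^{C_0Ln}$, so that $T\ll Ln$. Let
$$\Gamma=\{y\beta^{-j}:j\in\Z\}\cap[\theta^n,\theta^{5n}).$$
For $z\in\Gamma$ and a word $w$ of length $T$, call the pair $(z,w)$ \emph{costly} if
$$\|z\|^2+\sum_{t=1}^T\|z\,\theta_{w_T}\theta_{w_{T-1}}\cdots\theta_{w_{T-t+1}}\|^2\geq c_0.$$
The set $\Gamma$ is a disjoint union of $l$ progressions of the form $\{x\theta^k:n\leq k<5n\}$ with $x\in[1,\theta)$. Applying Lemma \ref{entropy} to each of them, we see that for every $w$ there are at least $l\cdot n$ points $z\in\Gamma$ for which $(z,w)$ is costly.

Let $\mathcal N$ be the number of times $u\geq0$ such that $y_{u+T}\in\Gamma$ and the pair $(y_{u+T},\omega_{u+1}\ldots\omega_{u+T})$ is costly. The word $\omega_{u+1}\ldots\omega_{u+T}$ is independent of $y_u$. So in the notation of Lemma \ref{renewal},
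$$\E\mathcal N=\sum_{(z,w)\text{ costly}}p_w\sum_{u=0}^\infty\P(y_u=z\theta_w)=\sum_{(z,w)\text{ costly}}p_w\,U(j_{z,w}),$$
where the integer $j_{z,w}$ is defined by $\beta^{j_{z,w}}=y/(z\theta_w)$. We have $z\theta_w\leq K^{5n+T}$, $y\geq(1+1/K)^{Rn}/K$ and $\beta\leq K$. If $C_2$ is large enough then $j_{z,w}\gg Rn\geq C_2L^{17}$, and Lemma \ref{renewal} gives $U(j_{z,w})\geq1/(2\ell)$. Thus
$$\E\mathcal N\geq\frac{l\cdot n}{2\ell}\gg n.$$
On the other hand, $y_t$ is divided by at least $1+1/K$ at each step. It therefore visits $\Gamma$ only $O(n)$ times, and $\mathcal N\ll n$ always. Hence $\P(\mathcal N\geq1)\gg1$. If a time $u$ is counted by $\mathcal N$, then $u+T<\sigma$ and $\sum_{t=u}^{u+T}\|y_t\|^2\geq c_0$. This proves \eqref{goal}, and with it the proposition.
\end{proof}

\subsection{Completing the proofs of Theorems \ref{Main} and \ref{Power}}
We return to the fixed measure $\mu$, normalised as in \eqref{normalisation}, and to our usual convention on constants.

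\begin{prop}\label{mean}
Under the hypotheses of Theorem \ref{Main} there exists $c>0$ such that $\M_\mu(N)\ll\exp(-c\sqrt{\log N})$. Under the hypotheses of Theorem \ref{Power} there exists $c>0$ such that $\M_\mu(N)\ll N^{-c}$.
\end{prop}

\begin{proof}
Let $N$ be large and put $Q=\lfloor\exp(\sqrt{\log N})\rfloor$, so that $Q\leq N^{1/16}$. If the hypothesis of Proposition \ref{far} holds then the first bound follows. Otherwise, for every $i$ there is a rational $\alpha_i'$ with denominator $q_i\leq Q$ such that
$$|\alpha_i-\alpha_i'|<b^{-\sqrt N}.$$
We can take $\alpha_1'=\alpha_2'$. Let $r_i'$ have modulus $b^{-\alpha_i'}$ and the same sign as $r_i$. Let $\mu'$ be the self-similar measure with ratios $r_i'$, translations $a_i$ and weights $p_i$. Put $L=2q_1\cdots q_m$, so that $L\alpha_i'\in\Z$ for all $i$ and $\log L\ll\sqrt{\log N}$.

For large $N$, the measure $\mu'$ satisfies the inequalities in Proposition \ref{exact} with a value of $K$ that is independent of $N$. Let $\mathcal E$ be the set of integers that are positive rational powers of $b$. This is a closed subset of $\R$, and by hypothesis $\theta_i\notin\mathcal E$ for some $i$. For this $i$ and all large $N$ we therefore have $b^{\alpha_i'}\notin\mathcal E$. As $\alpha'_i$ is rational, this means that $b^{\alpha_i'}$ is not an integer. So Proposition \ref{exact} applies to $\mu'$.

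The measure $\mu$ is the law of $\sum_{t\geq1}a_{\omega_t}r_{\omega_1}\cdots r_{\omega_{t-1}}$, where the $\omega_t$ are independent with law $(p_i)$. Replacing each $r_i$ by $r_i'$ changes this series by $O(\max_i|r_i-r_i'|)$, uniformly in $(\omega_t)$. Hence
$$|\widehat\mu(\xi)-\widehat{\mu'}(\xi)|\ll|\xi|\,b^{-\sqrt N}.$$
Put $Y=b^{\sqrt N/2}$. For $Y\leq\xi\leq\Theta Y$ we obtain, with suitable $c,c'>0$,
$$|\widehat\mu(\xi)|\ll b^{-\sqrt N/2}+\exp\left(-c'\frac{\log\log Y}{\log L}\right)\ll\exp\big(-c\sqrt{\log N}\big).$$
By \eqref{window} this holds for all $\xi\geq Y$. In particular it holds for $\xi=\lambda b^n$ whenever $\lambda\geq1$ and $n\geq\sqrt N$. The remaining $n$ contribute at most $N^{-1/2}$ to $\M_\mu(N)$, so the first bound is proved.

Now suppose that condition (a) of Theorem \ref{Power} holds. Put $\delta=\min\{1/16,1/(4A)\}$ and $Q=\lfloor N^\delta\rfloor$. The number $\alpha_i$ is irrational, so the finitely many $q$ not covered by (a) cause no difficulty, and the hypothesis of Proposition \ref{far} holds for all large $N$. Thus $\M_\mu(N)\ll N^{-\delta s/2}$.

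Finally, suppose that (b) holds. Assume first that some $\alpha_i$ is irrational, and let $k$ be the nearest integer to $q\alpha_i$. Then $\theta_i^qb^{-k}-1$ is a non-zero element of $\mathbb{Q}(\theta_i)$ of logarithmic height $O(q)$. Liouville's inequality gives $\|q\alpha_i\|\gg|\theta_i^qb^{-k}-1|\geq e^{-O(q)}$, so (a) holds. If instead every $\alpha_i$ is rational, then some $\theta_i$ is not an integer and Proposition \ref{exact} applies to $\mu$ itself with a fixed $L$. It gives $|\widehat\mu(\lambda b^n)|\ll n^{-c}$ for some $c\in(0,1)$, uniformly in $\lambda\geq1$, and so $\M_\mu(N)\ll N^{-c}$.
\end{proof}

Because these bounds are uniform in $\lambda$, they pass to smooth images.

\begin{lemma}\label{image}
If $g$ is admissible then $\M_{g\mu}(N)\leq\M_\mu(\lfloor\sqrt N\rfloor)+O(N^{-1/4})$, where the implied constant may depend upon $g$.
\end{lemma}

\begin{proof}
Let $\gamma>0$ be a H\"older exponent for $g'$, and put $\delta=\min|g'|$ and $M=\lfloor\sqrt N\rfloor$. Let $N$ be large and fix $\lambda\geq1$. After discarding $O(N^{3/4})$ elements, we can partition $\{1,\ldots,N\}$ into blocks $\{n_0+1,\ldots,n_0+M\}$ with $n_0\geq N^{3/4}$. Fix one block and put $\Lambda=\lambda b^{n_0}$.

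Let $x_0$ belong to the support of $\mu$. For $w\in\W(\delta\Lambda)$ and $x$ in the support of $\mu$ we have
$$g(\varphi_w(x))=g(\varphi_w(x_0))+g'(\varphi_w(x_0))\,r_w\,(x-x_0)+O(\Lambda^{-1-\gamma}).$$
Put $\lambda_w=\Lambda|g'(\varphi_w(x_0))|/\theta_w$, and note that $\lambda_w\geq1$. For $1\leq j\leq M$ we obtain
$$|\widehat{g\mu}(\Lambda b^j)|\leq\sum_{w\in\W(\delta\Lambda)}p_w|\widehat\mu(\lambda_wb^j)|+O(b^M\Lambda^{-\gamma}).$$
The error is $O(1/N)$, because $\Lambda\geq b^{N^{3/4}}$. The average over the block is therefore at most $\M_\mu(M)+O(1/N)$, and the lemma follows on summing over the blocks.
\end{proof}

The last step is a standard second moment argument (compare \cite{DEL}).

\begin{lemma}\label{BC}
Let $\nu$ be a probability measure on $\R$ and let $(\epsilon_k)$ be a summable sequence in $(0,1)$. Suppose that $\M_\nu(N)+1/N\ll\epsilon_k^8$ whenever $2^k\leq N<2^{k+1}$. Then for $\nu$ almost every $x$ and all sufficiently large $k$ we have $D_N(x)\leq2\epsilon_k$ for $2^k\leq N<2^{k+1}$.
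\end{lemma}

\begin{proof}
Let $2^k\leq N<2^{k+1}$ and $h\in\N$. Since $h(b^d-1)\geq1$ for $d\geq1$, we have
$$\int\Big|\frac1N\sum_{n=1}^Ne(hb^nx)\Big|^2d\nu\leq\frac1N+\frac2{N^2}\sum_{d=1}^{N-1}\sum_{n=1}^{N-d}|\widehat\nu(h(b^d-1)b^n)|\leq\frac1N+2\M_\nu(N)\ll\epsilon_k^8.$$
The Erd\H{o}s--Tur\'an inequality \cite[Chapter 2, Theorem 2.5]{KN} states that for any $H\in\N$,
$$D_N(x)\ll\frac1H+\sum_{h=1}^H\frac1h\Big|\frac1N\sum_{n=1}^Ne(hb^nx)\Big|,$$
with an absolute constant. Taking $H=\lceil\epsilon_k^{-3}\rceil$ gives $\int D_N\,d\nu\ll\epsilon_k^3$, and so $\nu(D_N>\epsilon_k)\ll\epsilon_k^2$.

Let $G_k$ be the set of integers in $[2^k,2^{k+1})$ of the form $2^k+j\lceil\epsilon_k2^k\rceil$. Then $\#G_k\ll1/\epsilon_k$, and hence
$$\sum_k\sum_{N\in G_k}\nu(D_N>\epsilon_k)\ll\sum_k\epsilon_k<\infty.$$
By the Borel--Cantelli lemma, for $\nu$ almost every $x$ and all large $k$ we have $D_{N'}(x)\leq\epsilon_k$ for every $N'\in G_k$. Given $N\in[2^k,2^{k+1})$, choose $N'\in G_k$ with $0\leq N-N'\leq\epsilon_k2^k$. Then $ND_N(x)\leq N'D_{N'}(x)+(N-N')\leq2\epsilon_kN$.
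\end{proof}

\begin{proof}[Proof of Theorems \ref{Main} and \ref{Power}]
Let $g$ be admissible and put $\nu=g\mu$. In the setting of Theorem \ref{Main}, Proposition \ref{mean} and Lemma \ref{image} show that the hypothesis of Lemma \ref{BC} holds with $\epsilon_k=\exp(-c\sqrt k)$, for a sufficiently small $c>0$ that does not depend upon $g$. In the setting of Theorem \ref{Power} it holds with $\epsilon_k=2^{-ck}$. Both sequences are summable. Lemma \ref{BC} therefore gives the required bound on $D_N(g(x))$ for $\mu$ almost every $x$.
\end{proof}

\end{document}
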